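# Proof of Semiquantum Chaos and of Its Spectral Signature in All Excited States of Coupled Oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the coupled classical and quantum oscillators of Cooper, Dawson, Meredith and Shepard are chaotic, for every excitation number and every nonzero coupling, at all energies above a threshold given up to one absolute constant. For large swings of the classical oscillator, the only restriction on successive occupation numbers is, up to a controlled error, the Bogoliubov inequality of Schwinger pair creation. Every Lyapunov exponent is at most $(10e^2E)^{1/4}$, and the topological entropy has this order at high energy. Positive entropy forces an absolutely continuous part in the *Fourier spectra* of the probability density and of the *correlation function*. This justifies a criterion previously supported by numerical examples.

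## I. INTRODUCTION

Chaos in quantum systems is usually recognized indirectly, from energy levels or eigenfunctions [1]. When a quantum system acts back on a classical one, however, the evolution is nonlinear, and the wave function itself may be unpredictable.

Cooper *et al.* [2] introduced a model of this *semiquantum chaos*, the zero-momentum mode of pair creation in an electric field, and computed its Poincaré sections and Lyapunov exponents. Faccioli *et al.* [3] treated it in the Born–Oppenheimer scheme. Hui *et al.* [4] proposed to detect chaos from Fourier spectra of the ground-state wave function. Wu and Dong [5] obtained the excited-state wave functions and tested this proposal on a regular and a chaotic orbit of the first excited state. Related models and their classical limits have also been studied [6]. To our knowledge, all the evidence for chaos in the model is numerical. Three questions therefore remain. Can the chaos be proved? How strong is it in the $n$th state? Must it appear in the spectra?

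We answer these questions below. In particular, for mass $m$, coupling $e$ and energy $E$, we prove that the $n$th state is chaotic whenever

$$
\lambda\sqrt{1+\mu}\,\exp\frac{\pi\mu}{2}\le c_*,\qquad
\lambda=\frac{e^2\hbar(n+\frac12)}{\kappa^3},\quad \mu=\frac{m^2}{\kappa^2},\quad \kappa=(2e^2E)^{1/4},\tag{1}
$$

where $c_*>0$ is an absolute constant. This condition holds for every $n$ at all large energies, and at any given energy when $\hbar(n+\frac12)$ is small enough.

The picture of adiabatic motion interrupted by kicks is due to Chirikov and Shepelyansky for the $x^2y^2$ potential [7]. Kofman *et al.* [8] described such kicks by parabolic scattering. Our topological tool is the known method of stretching along paths [9]. The new ingredient is an estimate of the full nonlinear motion which is uniform in all the parameters.

In section II we derive this estimate. In section III we use it to prove chaos, and we discuss the Lyapunov exponents and the spectra. Section IV gives the conclusions.

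## II. EXCITED STATES OF THE COUPLED OSCILLATORS OVER ONE SWING

The Lagrangian is $\frac12\dot x^2+\frac12\dot A^2-\frac12(m^2+e^2A^2)x^2$, where $x$ is quantum, $A$ is classical, and $m,e>0$. Up to a time-dependent phase, the $n$th wave function is [5,10]

$$
\phi_n(x,t)=\sigma^{-1/2}H_n(x/\sigma)\exp\Big(-\frac{x^2}{2\sigma^2}+\frac{i\dot\sigma x^2}{2\hbar\sigma}\Big).\tag{2}
$$

Here $H_n$ is the normalized Hermite polynomial, and

$$
\ddot\sigma+(m^2+e^2A^2)\sigma=\hbar^2\sigma^{-3},\qquad \ddot A=-e^2(n+\tfrac12)\sigma^2A .
$$

We measure time in units of $1/\kappa$ and put

$$
a=\frac{eA}{\kappa},\quad g=\frac{e^2\langle x^2\rangle}{\kappa^2},\quad D=\frac{e^2\langle xp_x+p_xx\rangle}{2\kappa^3},\quad f=\frac{e^2\langle p_x^2\rangle}{\kappa^4}.
$$

With $\omega^2=\mu+a^2$, the equations become

$$
\dot a=p,\quad \dot p=-ag,\quad \dot g=2D,\quad \dot D=f-\omega^2g,\quad \dot f=-2\omega^2D\tag{3}
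$$

on the energy surface

$$
M:\qquad p^2+f+\omega^2g=1,\qquad fg-D^2=\lambda^2,\qquad g>0.\tag{4}
$$

We assume $E>E_{\min}=\hbar m(n+\frac12)$, that is, $2\lambda\sqrt\mu<1$. Then $M$ is a compact three-manifold without equilibria. It has the symmetry $\iota:(a,p)\mapsto(-a,-p)$.

We write $w=\sqrt{1+\mu}$ and $\beta=\exp(-\pi\mu/2)$. *All constants $c,C>0$, including those implied by $O(\cdot)$ and $\asymp$, are absolute.*

Define $V=(I,Z)\in\mathbb R\times\mathbb C$ by

$$
I=\tfrac12(\omega g+f/\omega),\qquad Z=X+iY=\tfrac12(\omega g-f/\omega)-iD.\tag{5}
$$

If $N$ is the time-dependent mean occupation number of Ref. [2], then $I=\lambda(N+\frac12)/(n+\frac12)$. Equations (3) and (4) give

$$
I^2-|Z|^2=\lambda^2,\quad p^2+2\omega I=1,\quad \dot I=\frac{\dot\omega}{\omega}X,\quad \dot Z=2i\omega Z+\frac{\dot\omega}{\omega}I.\tag{6}
$$

Since $g\ge\lambda^2$, Sturm comparison shows that $a$ oscillates on every orbit except the periodic orbit $a\equiv0$. Its zeros are simple. Between consecutive zeros there is exactly one turning point $p=0$, and it is nondegenerate.

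Let $\Sigma=\{a=0,\ p>0\}$, with points $z=(g,D,f)$. Following an orbit to the next zero of $a$ and applying $\iota$ defines a homeomorphism $P$ of $\Sigma$. Let $T(z)$ be the time to the turning point, and let $R(g,D,f)=(g,-D,f)$. We define the continuous functions

$$
\Phi(z)=2\int_1^T\omega\,dt,\qquad V_+(z)=(I_+,Z_+)=\big(I(T),\mathrm e^{-i\Phi}Z(T)\big),
$$

and $V_-(z)=(I_-,Z_-)=\overline{V_+(Rz)}$. The swing starting at $RPz$ is the time reverse of the swing starting at $z$, and time reversal conjugates $Z$. Comparing the two swings at their turning point gives the exact relations

$$
I_-(Pz)=I_+(RPz)=I_+(z),\qquad Z_-(Pz)=\mathrm e^{i[\Phi(z)+\Phi(RPz)]}Z_+(z).\tag{7}
$$

We compare the motion with the *constant-field problem*. It consists of the last three equations of (3), with time $s$ and frequency $\omega_0(s)=\sqrt{\mu+s^2}$. Its quantities carry the subscript $0$. Put $\eta(z)=\frac12(wg+f/w)$.

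**Lemma.** *There is an invertible linear map $S$, depending only on $\mu$, with the following property. If $z\in\Sigma$ and either $w\eta(z)\le c$ or $wI_+(z)\le c$, then*

$$
I_+\asymp\eta,\qquad T\asymp\frac1\eta,\qquad V_+=Sz+O(\eta^2),\qquad \Phi=\frac{2}{3I_+^2}+O\Big(\frac w\eta\Big).\tag{8}
$$

*Proof.* In steps (a)–(d) we assume that $w\eta$ is small.

(a) *The interval $0\le t\le1$.* Let $U$ be the vector (5) with $\omega$ replaced by $w$, and let $\mathsf J(I,Z)=(0,iZ)$. Then

$$
\dot U=2w\mathsf JU+\frac{a^2-1}{w}\mathsf MU
$$

with a fixed numerical matrix $\mathsf M$. The first term is a rotation and $|a|\le t$, so $|U|\asymp\eta$. Hence $1-p^2\le f+w^2g=O(w\eta)$. It follows that $T>1$, $p=1+O(w\eta)$ and $0\le t-a=O(w\eta)$.

Replacing $a$ by $t$ therefore changes the coefficient of $\mathsf M$ by $O(\eta)$. Also $\omega(1)/w=1+O(\eta)$ and $\omega_0(1)=w$. By Gronwall's inequality, the constant-field solution with the same initial data satisfies

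$$
V(1)=V_0(1)+O(\eta^2).\tag{9}
$$

(b) *Bounds up to the turning point.* For $1\le t\le T$ put

$$
b=\frac{\dot\omega}{2\omega^2}=\frac{ap}{2\omega^3},\qquad \tilde V=(I-bY,\ Z-ibI).
$$

Since $\omega\ge a(1)\ge0.9$, we have $|b|\le2/3$, and thus $|\tilde V|\asymp|V|\asymp I$. Equation (6) gives

$$
\frac{d\tilde V}{dt}=2\omega\mathsf J\tilde V-\big(\dot bY,\ i\dot bI+2i\omega b^2X\big)\equiv(2\omega\mathsf J+K)\tilde V,\tag{10}
$$

$$
\dot b=\frac{p^2-a^2g}{2\omega^3}-\frac{3a^2p^2}{2\omega^5}.\tag{11}
$$

Here $K=\dot b\,\mathsf M_1(b)+\omega b^2\mathsf M_2(b)$, with matrices $\mathsf M_j$ smooth on $|b|\le2/3$. By Eq. (4), $\|K\|\le C\omega^{-3}$.

As long as $p\ge\frac12$ we have $a\ge t/2$, so $\int\|K\|dt\le C$ and $I\asymp\eta$. Because $2\omega I\le1$, the value $p=\frac12$ is reached at a time $t_1\le C/\eta$. At that time $\omega=3/(8I)\asymp1/\eta$, which exceeds $2w$.

On the interval from $t_1$ to $\min(T,t_1+\eta^{-2})$ we then have $a\ge\omega/2\ge c/\eta$. Thus $\int\|K\|dt=O(\eta)$ there, and still $I\asymp\eta$. Next, $\dot p=-a(I+X)/\omega$ and $\dot Y=2\omega X$ imply

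$$
\frac{d}{dt}\Big(p+\frac{aY}{2\omega^2}\Big)=-\frac a\omega I+Y\frac d{dt}\frac{a}{2\omega^2}=-\frac a\omega I+O\Big(\frac{\eta}{\omega^2}\Big).\tag{12}
$$

On the interval just considered, the right side is at most $-c\eta$, while the bracket is bounded. So the interval has length $O(1/\eta)$ and must end at $T$. Since $T\ge a(T)$, we obtain

$$
T\asymp1/\eta,\qquad a\asymp t,\qquad I\asymp\eta\qquad(1\le t\le T).\tag{13}
$$

(c) *Comparison at equal phase.* The constant-field problem obeys Eqs. (10) and (11) with $a=s$, $p=1$ and the term $a^2g$ omitted. Since $\|K_0\|\le Cs^{-3}$, the limit

$$
Sz=\lim_{s\to\infty}\Big(I_0(s),\ \mathrm e^{-2i\int_1^s\omega_0}Z_0(s)\Big)
$$

exists and is approached with error $O(\eta s^{-2})$. The linear map $U(0)\mapsto Sz$ and its inverse are uniformly bounded. This map lies in the identity component of the Lorentz group of the form $I^2-|Z|^2$, because the evolution preserves that form.

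Define $s(t)$ by $\int_1^s\omega_0=\int_1^t\omega$. We have $\omega=\omega_0(a)$, $0\le p\le1$ and $a(1)\le1$, so

$$
\int_1^{a}\omega_0\le\int_1^t\omega\le\int_1^t\omega_0 .
$$

Hence $a\le s\le t$. Both $1-p$ and $a^2g$ are at most $2\omega I=O(\eta\omega)$. As $\omega$ increases, integration gives $t-a=O(\eta\omega t)$. Therefore $p$, $s/a$, $\omega_0(s)/\omega$ and $\dot s=\omega/\omega_0(s)$ all equal $1+O(\eta\omega)$, where $\eta\omega=O(1)$. Substitution in $b$ and in Eq. (11) yields

$$
b-b_0(s)=O(\eta/\omega),\qquad K-\dot sK_0(s)=O(\eta/\omega^2).
$$

The equations for $\tilde V(t)$ and $\tilde V_0(s(t))$ have exactly the same rotation term, and $\int_1^T\omega^{-2}dt\le C$. By Eq. (9) and Gronwall's inequality, the two vectors differ by $O(\eta^2)$. Since $V-\tilde V=O(\eta t^{-2})$,

$$
\Big(I(t),\ \mathrm e^{-2i\int_1^t\omega}Z(t)\Big)=Sz+O(\eta^2+\eta t^{-2}).\tag{14}
$$

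At $t=T$ this is the estimate for $V_+$.

(d) *The phase.* Equations (13) and (14) give

$$
\int_1^T|I-I_+|\,dt=O(\eta),\qquad \int_1^T\Big(1-\frac a\omega\Big)dt\le\int_1^T\frac{\mu\,dt}{\mu+a^2}=O(w).
$$

Integrating Eq. (12), we find $p=1-I_+t+O(w\eta)$. Hence $T=1/I_++O(w)$ and $\omega=t-\frac12I_+t^2+O(w)$. One more integration gives the formula for $\Phi$.

(e) *Small $I_+$ implies small $\eta$.* We have shown that $\eta/C\le I_+\le C\eta$ whenever $\eta\le\eta_1=c/w$, with $C\ge1$. Suppose that some point has $I_+\le\eta_1/(2C^2)$. Then $\lambda\le\eta_1/(2C^2)$.

The set $\mathcal D=\{I_+\le\eta_1/(2C)\}$ is compact and connected. Indeed, its turning states form a disc parametrized by $Z$, since $I=\sqrt{\lambda^2+|Z|^2}$ and $\omega=1/(2I)$ there. The set $\mathcal D$ contains the point $(\lambda/w,0,\lambda w)$, where $\eta=\lambda<\eta_1$. It contains no point with $\eta=\eta_1$. Thus $\eta<\eta_1$ throughout $\mathcal D$, and steps (a)–(d) apply. ∎

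We can now describe the passage through $a=0$. As $\eta(Rz)=\eta(z)$, the lemma gives $V_+=BV_-+O(I_-^2)$ whenever $wI_-\le c$. Here $BV=SRS^{-1}\bar V$ is the scattering map of the constant-field problem from $s=-\infty$ to $s=+\infty$. It is a bounded, proper, orthochronous Lorentz transformation.

The constant-field problem is solved by $(g,D,f)=(|x|^2,\operatorname{Re}\bar xx',|x'|^2)$, where $x''+(\mu+s^2)x=0$. We use the classical connection formula for this equation [8,11]. A solution which is a single WKB wave of unit amplitude at $-\infty$ consists at $+\infty$ of two waves, with squared amplitudes $1+\beta^2$ and $\beta^2$.

So $B(1,0)$ has first component $1+2\beta^2$. Hence $B$ is a boost between two rotations, with rapidity $\rho>0$ given by $\cosh\rho=1+2\beta^2$. For suitable angles $\chi_\pm(\mu)$ we obtain

$$
I_+=I_-\cosh\rho+\operatorname{Re}(\mathrm e^{i\chi_-}Z_-)\sinh\rho+O(I_-^2),\tag{15}
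$$

$$
\operatorname{Im}(\mathrm e^{i\chi_+}Z_+)=\operatorname{Im}(\mathrm e^{i\chi_-}Z_-)+O(I_-^2).\tag{16}
$$

## III. DISCUSSIONS ABOUT CHAOS AND THE FOURIER SPECTRA

First we determine which histories of the occupation number can occur. Let $I_k$, $k\in\mathbb Z$, be the values of $I$ at the successive turning points of an orbit. For $I\ge\lambda$ define the *Bogoliubov interval*

$$
\mathcal B(I)=\big\{I':\ |I'-I\cosh\rho|\le\sqrt{I^2-\lambda^2}\,\sinh\rho\big\}.
$$

**Theorem 1.** *There are absolute constants $c_1,C>0$ such that the following hold.*

*(a) On any orbit, $I_k\le c_1/w$ implies that $I_{k+1}$ lies within $CI_k^2$ of $\mathcal B(I_k)$.*

*(b) Let $0<\delta\le\frac12$, and let*

$$
W_k=[(1-\delta)u_k,(1+\delta)u_k]\subset[\lambda,\ c_1\delta/w],\qquad k\in\mathbb Z,
$$

*satisfy $W_{k+1}\subset\mathcal B(I)$ for all $I\in W_k$. Then some orbit has $I_k\in W_k$ for every $k$.*

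*Proof.* (a) This follows from Eqs. (7) and (15), since $|Z_-|^2=I_-^2-\lambda^2$.

(b) Put $W_k'=[(1-\delta/2)u_k,(1+\delta/2)u_k]$. Since $\exp\rho<6$, we have $u_{k+1}\asymp u_k$. For small $c_1$, every error $O(u_k^2)$ is therefore less than $\frac14\delta\min(u_k,u_{k+1})$. Note also that

$$
I_+\in W_k'\quad\Longrightarrow\quad|Z_+|\ge I_+-\lambda\ge\delta u_k/2.\tag{17}
$$

Call a path in $\Sigma$ a *$k$-path* if it has two properties:

- $I_+$ stays in $W_k'$ and runs from one endpoint to the other;
- $Z_+$ avoids some closed ray from the origin.

Such paths exist. The points $S^{-1}(I,\sqrt{I^2-\lambda^2})$ with $I\in W_k$ belong to $\Sigma$, because $f+\mu g\le2w\eta<1$. Along them $I_+=I+O(u_k^2)$ and $\operatorname{Im}Z_+=O(u_k^2)$. By Eq. (17), a subpath crossing $W'_k$ is a $k$-path.

We claim that the image under $P$ of any $k$-path contains a $(k+1)$-path. Along a $k$-path, $\arg Z_+$ changes by less than $2\pi$. By Eq. (8), the phase in Eq. (7) is $4/(3I_+^2)+O(w/u_k)$. Its values at the two ends differ by at least

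$$
\frac{8\delta}{3u_k^2}-\frac{Cw}{u_k}\ge\frac{\delta}{u_k^2}>4\pi .
$$

So along the image, a continuous determination of $\arg(\mathrm e^{i\chi_-}Z_-)$ changes by more than $2\pi$. We choose a subpath on which it stays in an interval $[j\pi,(j+1)\pi]$ and joins the endpoints.

At the two ends of this subpath, the main term of Eq. (15) is the upper and the lower endpoint of $\mathcal B(I_-)$, in some order, with $I_-\in W_k$. Hence $I_+$ lies above $W'_{k+1}$ at one end and below it at the other. We pass to a further subpath which crosses $W'_{k+1}$ and stays in it.

On this subpath $\operatorname{Im}(\mathrm e^{i\chi_-}Z_-)$ does not change sign. By Eqs. (16) and (17), $\mathrm e^{i\chi_+}Z_+$ then avoids one closed half of the imaginary axis. This proves the claim.

By induction, each set $\{z:I_+(P^kz)\in W_k\text{ for }|k|\le L\}$ is nonempty. These sets are nested closed subsets of the compact set $\mathcal D$, so they have a common point. ∎

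Next we measure the strength of the chaos. Let $h_{\rm top}$ be the topological entropy of the flow on $M$, and let $\Lambda$ be the supremum of the Lyapunov exponents of all its orbits. Both are taken per unit of physical time.

**Theorem 2.**

*(a) Under condition (1), the map $P$ has a compact invariant set which factors onto the full shift on two symbols, and*

$$
h_{\rm top}\ge c\,\kappa\,\frac{\exp(-\pi\mu/2)}{\sqrt{1+\mu}} .
$$

*(b) For all parameters, $h_{\rm top}\le\Lambda\le(10e^2E)^{1/4}$.*

*(c) For all parameters, $\Lambda\le C\kappa\,(1+\sqrt\mu+\lambda)^{-1/3}$.*

*Proof.* (a) The condition $I'\in\mathcal B(I)$ is equivalent to

$$
(I-I')^2\le4\beta^2\big[II'-(1+\beta^2)\lambda^2\big].
$$

Take $\delta=\beta/10$, $u=c_1\beta/(20w)$ and $c_*=c_1/40$. Then condition (1) says that $\lambda\le u/2$. The inequality consequently holds for all $I,I'$ in $[u,(1+\beta)u]$, and this interval lies in $[\lambda,c_1\delta/w]$.

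The interval contains two disjoint windows of the form used in Theorem 1, because

$$
\Big(\frac{1+\delta}{1-\delta}\Big)^2\le\Big(1+\frac{2\beta}9\Big)^2<1+\beta .
$$

The points of $\Sigma$ whose $I_k$ all lie in these windows form a compact invariant set. By Theorem 1, every sequence of the two windows occurs. This set therefore carries an invariant measure of entropy at least $\ln2$. Its return times are $O(1/u)$ by Eq. (8). Abramov's formula [12], which divides the entropy by the mean return time, gives the bound for the flow modulo $\iota$, and hence for the flow on $M$.

(b) The first inequality follows from the variational principle and Ruelle's inequality [12], since at most one exponent is positive. For the second, we lift Eq. (3) to

$$
\ddot a=-|\mathbf x|^2a,\qquad\ddot{\mathbf x}=-\omega^2\mathbf x,\qquad \mathbf x\in\mathbb R^2,\tag{18}
$$

with $g=|\mathbf x|^2$, $D=\mathbf x\cdot\dot{\mathbf x}$, $f=|\dot{\mathbf x}|^2$ and angular momentum $\lambda$. The lifted surface is a circle bundle over $M$, so it suffices to bound the variations $(\alpha,\boldsymbol\xi)$ of $(a,\mathbf x)$. For $r>0$ let

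$$
Q=\dot\alpha^2+(|\mathbf x|^2+r^2)\alpha^2+|\dot{\boldsymbol\xi}|^2+(\omega^2+r^2)|\boldsymbol\xi|^2 .
$$

The linearized equations give

$$
\dot Q=2r^2(\alpha\dot\alpha+\boldsymbol\xi\cdot\dot{\boldsymbol\xi})+2\big(D\alpha^2+ap|\boldsymbol\xi|^2\big)-4a\,\mathbf x\cdot(\dot\alpha\boldsymbol\xi+\alpha\dot{\boldsymbol\xi}).
$$

The three terms are at most $rQ$, $\sqrt{p^2+f}\,Q/r$ and $2|a||\mathbf x|Q/r$. Since $p^2+f+a^2|\mathbf x|^2\le1$, we get $\dot Q\le(r+\sqrt5/r)Q$. The choice $r=5^{1/4}$ gives $\Lambda\le5^{1/4}\kappa$, as claimed.

(c) By (b) we may assume $\Omega=\max(\sqrt\mu,\lambda)\ge1$. Put $(y,q)=(\mathbf x,a)$ if $\Omega=\sqrt\mu$, and $(y,q)=(a,\mathbf x)$ otherwise. In both cases Eq. (18) reads

$$
\ddot y=-\varpi^2y,\qquad\ddot q=-(\mu_2+|y|^2)q,\qquad\varpi^2=\mu_1+|q|^2,
$$

with $\{\mu_1,\mu_2\}=\{0,\mu\}$. We have $\varpi\ge\Omega$ and $\mu_2\le\Omega^{-2}$, because $g\ge\lambda^2$ and $2\lambda\sqrt\mu<1$.

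The vector $v=\dot y+i\varpi y$ satisfies $|v|\le1$ and $\dot v=i\varpi v+i\gamma\operatorname{Im}v$, where $\gamma=q\cdot\dot q/\varpi^2$. Write its variation as $\delta v=i\theta v+\zeta$, with $\dot\theta=\delta\varpi$ and $\theta(0)=0$. Then

$$
\dot\zeta=i\varpi\zeta+i\,\delta(\gamma\operatorname{Im}v)+\theta\gamma\operatorname{Im}v .
$$

Using $y=\operatorname{Im}v/\varpi$, $|q|\le\varpi$ and $|\dot q|\le1$, we find

$$
|\dot\theta|\le|\delta q|,\qquad|\delta\ddot q|+\frac{d|\zeta|}{dt}\le\frac C\Omega\big(|\delta q|+|\delta\dot q|+|\theta|+|\zeta|\big),
$$

and the last bound holds for each of the two terms separately. With $\varepsilon=\Omega^{-1/3}$, the quantity $Q_1=|\delta q|+|\delta\dot q|/\varepsilon+\varepsilon(|\theta|+|\zeta|)$ thus obeys $\dot Q_1\le C\varepsilon Q_1$ almost everywhere. It controls the whole variation, so $\Lambda\le C\varepsilon\kappa$. ∎

To express these results through the energy, put $\ell=e^2\hbar(n+\frac12)/m^3$, so that $\lambda=\ell\mu^{3/2}$. Condition (1) takes the form $E\ge E_*$, where

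$$
E_*\sim\frac{\pi^2m^4}{8e^2\ln^2(1/\ell)}\quad(\ell\to0),\qquad E_*\asymp\frac{m^4}{e^2}\ell^{4/3}\quad(\ell\to\infty).
$$

Parts (a) and (b) show that

$$
h_{\rm top}\asymp(e^2E)^{1/4}\qquad\text{for}\qquad E\ge C\,\frac{m^4}{e^2}\,(1+\ell^{4/3}).\tag{19}
$$

By part (c), the ratio $h_{\rm top}/(e^2E)^{1/4}$ tends to zero when $E$ becomes small compared with this scale. The energy range in Eq. (19) is therefore optimal up to a constant factor.

Now we turn to the wave function. The correlation function of Ref. [5] is

$$
CF(t)=\lim_{L\to\infty}\frac1{2L}\int_{-L}^Ldt'\int dx\,|\phi_n(x,t+t')|\,|\phi_n(x,t')| .
$$

Let $\mathfrak m$ be an ergodic invariant probability measure for the flow $\varphi_t$ on $M$. Let $F_j$ be the coefficients of $|\phi_n|$ in a real orthonormal basis of $L^2(\mathbb R)$. They are continuous functions of $g$. By the ergodic theorem, for $\mathfrak m$-almost every initial state,

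$$
CF(t)=\sum_j\int(F_j\circ\varphi_t)\,F_j\,d\mathfrak m.\tag{20}
$$

The Fourier spectrum of $CF$ is thus the sum of the positive spectral measures of the $F_j$. Likewise, the power spectrum of the density $|\phi_n(x,t)|^2$ at fixed $x$ is the spectral measure of that function on $M$.

**Theorem 3.** *The following hold for every $n$ and all parameters.*

*(a) $CF$ has a pure line spectrum if and only if the flow modulo $\iota$, with the measure induced by $\mathfrak m$, has discrete spectrum.*

*(b) If $\mathfrak m$ has positive entropy, then the spectra of $CF$ and of the density at each $x\ne0$ have a nonzero absolutely continuous part.*

*(c) For Liouville-almost every initial state, a pure line spectrum of either quantity implies that the Lyapunov exponents vanish.*

*Proof.* The $F_j$ determine $g$. By Eqs. (3) and (4), the history $g(t)$ determines $D(t)$, $f(t)$ and $a(t)^2$. Since $a(t)$ is analytic, the orbit is determined up to $\iota$. So the time translates of the $F_j$ generate the factor $M/\iota$.

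(a) The eigenfunctions of a flow span the $L^2$ space of an invariant $\sigma$-algebra, the Kronecker factor [13]. By Eq. (20), $CF$ has a pure line spectrum exactly when all the $F_j$ lie in this space. This happens exactly when the Kronecker factor of $M/\iota$ is the whole of $M/\iota$.

(b) For $x\neq0$, the density is a nonconstant analytic function $F(g)$. On the compact range of $g$ it is at most $d$-to-one, for some $d$. Any $d+1$ distinct analytic histories $g(t)$ take distinct values at some time, so they cannot all give the same history $F(g(t))$. The history of the density therefore determines the orbit up to $2d$ possibilities.

Finite-to-one factors preserve entropy. Hence the factor generated by $F$ has positive entropy, and so does the factor generated by the $F_j$. Consequently $F$, and at least one $F_j$, fail to be measurable with respect to the Pinsker algebra. This algebra is the largest zero-entropy factor of $\varphi_1$, and it is invariant under the flow.

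By the Rokhlin–Sinai theorem [13], $\varphi_1$ has Lebesgue spectrum on the orthogonal complement of the Pinsker factor. A spectral measure of the flow is absolutely continuous if its reduction modulo $2\pi$ is. This proves (b).

(c) Pesin's formula for the Liouville measure, combined with Ruelle's inequality for each ergodic component [12], shows that almost every component has entropy equal to its largest exponent. The claim follows from (b). ∎

Finally, we show that both kinds of spectra occur, even at the same energy.

**Theorem 4.** *Fix $n,m,e,\hbar$.*

*(a) For every $E\ge E_*$ there is an ergodic measure of entropy $h_{\rm top}>0$. For it, each spectrum in Theorem 3 consists of a nonzero absolutely continuous part and, at most, lines at the multiples of a single frequency.*

*(b) For almost every $E$ in an unbounded open set of energies, a set of initial states of positive Liouville measure has pure line spectra. For each such state the lines are integer combinations of two fundamental frequencies.*

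*Proof.* (a) A $C^\infty$ flow on a compact manifold has an ergodic measure of maximal entropy [14]. Here its entropy is positive by Theorem 2. For a smooth three-dimensional flow without equilibria, such a measure gives either a Bernoulli flow or the product of a Bernoulli flow with a circle rotation [15]. The spectrum is absolutely continuous on the orthogonal complement of the rotation factor. Theorem 3(b) shows that this part is nonzero.

(b) On the periodic orbit $A\equiv0$, the transverse variation obeys the Mathieu equation

$$
\delta\ddot A+\frac{e^2}{m^2}\Big(E+\sqrt{E^2-E_{\min}^2}\,\cos2mt\Big)\delta A=0
$$

in physical units. The trace $\Delta(E)$ of its monodromy is analytic for $E>E_{\min}$. The mean number $\varrho(E)$ of zeros per period is continuous, and it tends to infinity by Sturm comparison. It is an integer when $|\Delta|\ge2$, and otherwise $\Delta=2\cos\pi\varrho$.

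Hence $\Delta$ is nonconstant, and the open set $\{|\Delta|<2\}$ is unbounded. For almost every $E$ in this set, $\varrho$ is Diophantine. The local return map is then an analytic area-preserving map with a Diophantine elliptic fixed point.

Such a point is surrounded by a positive measure of invariant curves on which the map is smoothly conjugate to a Diophantine rotation [16]. This is the KAM theorem when the Birkhoff normal form is nonlinear, and Rüssmann's linearization theorem otherwise. On each curve the return time is cohomologous to a constant, by the Diophantine condition. So the flow on the corresponding torus is conjugate to a linear flow with two frequencies. ∎

## IV. CONCLUSIONS

We have proved that semiquantum chaos occurs in the ground state and in every excited state of the coupled oscillators, for every nonzero coupling. In the range covered by Theorem 1, any history of occupation numbers that satisfies the Bogoliubov inequality with a margin is followed by a true orbit. The entropy is of order $(e^2E)^{1/4}$ in an energy range which we determined up to a constant factor. The continuous background in the spectra, proposed in Refs. [4,5] as a sign of chaos, is a necessary consequence of positive entropy.

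Condition (1) is sufficient, and weaker chaos may exist below $E_*$. We have not evaluated $c_*$, so Theorem 2(a) does not certify the particular energies simulated in Refs. [2,5], although Theorems 2(b,c) and 3 apply there. Whether the chaotic states have positive Liouville measure remains open.
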